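\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Complexity of Context Tree Estimation in Variable Length Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many observations, and how much computation, are needed to estimate a context tree with $L$ contexts when the chain is seen through memoryless noise. Without noise the cost is polynomial in $L$. We prove that with noise it is superpolynomial, but at most quasi-polynomial. We give a polynomial time estimator which reaches accuracy $\varepsilon$ from $\exp(O(\log^3L))\,\varepsilon^{-2}$ consecutive observations, whatever the depth of the tree and without any mixing or positivity assumption. Earlier guarantees were asymptotic or exponential in the depth. The result covers Gaussian emissions with unknown means and variance. Conversely, for every positive level of Gaussian or binary symmetric noise and every $C$, no method can recover the tree from $L^C$ observations.
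\end{abstract}

\section{Introduction}

In a variable length hidden Markov model (VLHMM), an unobserved sequence $(X_t)$ over a finite alphabet produces observations $(Y_t)$ through a memoryless channel. The law of $X_t$ given its past depends only on a final portion of that past, the context, whose length varies. The contexts form a tree. The appeal of these chains, which go back to Rissanen \cite{Ris83}, is parsimony: a tree with $L$ contexts has $O(L)$ parameters, although its depth may be of order $L$.

When $(X_t)$ is observed, parsimony carries over to inference. Ron, Singer and Tishby \cite{RST96} learn such chains with polynomial time and sample size, and Csisz\'ar and Talata \cite{CT06} compute a consistent BIC tree in linear time.

Much less is known when $(X_t)$ is hidden. Dumont \cite{Dum11} proved that a penalized likelihood estimator of the tree is strongly consistent without a prior bound on the depth. That result is asymptotic, and the EM and pruning procedure proposed to compute the estimator has no guarantee. Angluin and Cs\H{u}r\"os \cite{AC97} adapted the method of \cite{RST96} to a known channel, at a cost exponential in the memory length. The results of \cite{CGL08,GM13} require small noise, and the error bound of \cite{CGL08} is again exponential in the depth. Spectral methods for hidden Markov models \cite{MR06,HKZ12} need rank conditions which fail here, because many hidden states share one emission distribution. For general hidden Markov models, learning is as hard as learning parities with noise \cite{MR06}.

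The closest quantitative results concern noisy population recovery \cite{DRWY12}, where one estimates the probabilities of strings of length $d$ from independent noisy copies. For an arbitrary binary law and binary symmetric noise, this takes $\exp(\Theta(d^{1/3}))$ samples at constant accuracy \cite{PSW17}. For a law supported on $L$ strings, Wigderson and Yehudayoff \cite{WY16} gave a quasi-polynomial method, and De, Saks and Tang \cite{DST16} a polynomial one. Blocks of a variable length chain usually have exponentially large support, so none of these results says whether parsimony survives the noise.

The aim of this paper is to answer that question. We prove two things.
\begin{itemize}
\item A tree with $L$ contexts and depth $d\ge2$ can be estimated, together with its transition probabilities, to accuracy $\varepsilon$ from $L^{O(\log^2d)}\varepsilon^{-2}$ observations, in time polynomial in the sample size (Theorems \ref{th:main} and \ref{th:gauss}). No stationarity, mixing or lower bound on the transition probabilities is needed.
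\item No estimator, however slow, succeeds with $L^{O(1)}$ observations (Theorem \ref{th:lower}). This holds for arbitrarily weak noise of a known distribution. Hence neither the polynomial bound of \cite{RST96} nor that of \cite{DST16} extends to VLHMM.
\end{itemize}

The upper bound rests on an inequality showing that the probability of a long string is stably determined by marginals of order $O(\log L\log d)$. Its proof combines a dyadic splitting of time with a halving argument in the spirit of \cite{WY16}. We then compute the probabilities by a linear program which involves all time steps at once. This is a variant of the observable operator method of \cite{HKZ12}; convex programs are also used to stop the growth of errors in the query algorithms of \cite{LM24,GLS25}. The final pruning step is in the style of \cite{Ris83,RST96}. The lower bound uses Lagrange extrapolation coefficients, as in \v{S}palek's dual polynomial for the OR function \cite{Spa08}, and a chain of corrections suggested by Beigel's ODD-MAX-BIT argument \cite{Bei94}.

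The paper is organized as follows. Section \ref{sec:not} fixes the notation. Section \ref{sec:main} gives the inequality, the algorithm and the general theorem. Section \ref{sec:gauss} treats Gaussian emissions with unknown parameters, and Section \ref{sec:lower} proves the lower bound. Three elementary lemmas are proved in the Appendix.

\section{Basic setting and notation}\label{sec:not}

\subsection{Context trees and variable length Markov chains}

Let $\X$ be an alphabet with $k\ge2$ letters. We write $x_{i:j}$ for $x_i\cdots x_j$ and $l(s)$ for the length of a string $s$. We call $v$ a \emph{postfix} of $s$ if $s=uv$ for some $u$. The symbol $\log$ denotes the logarithm in base $2$, and $\|\cdot\|$ the $\ell^1$ norm.

A \emph{complete tree} is a finite set $\tau$ of strings, called \emph{contexts}, such that every sequence $x_{-\infty:t}$ has exactly one postfix in $\tau$, denoted by $\tau(x_{-\infty:t})$. The proper postfixes of contexts are the \emph{internal nodes}. The \emph{children} of $s$ are the strings $as$, $a\in\X$. A string which is not an internal node has a context as a postfix. There are fewer than $|\tau|$ internal nodes, so the depth $d(\tau)=\max_{s\in\tau}l(s)$ is less than $|\tau|$. We say that $\tau$ is a \emph{subtree} of $\tau'$ if every internal node of $\tau$ is an internal node of $\tau'$.

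A process $(X_t)_{t\in\mathbb Z}$ is a variable length Markov chain (VLMC) with tree $\tau^\star$ and transition vectors $P_s=(P_{s,a})_{a\in\X}$, $s\in\tau^\star$, if
\begin{equation}\label{eq:vlmc}
\PP(X_t=a\mid X_{-\infty:t-1})=P_{\tau^\star(X_{-\infty:t-1}),a},\qquad t\ge1 .
\end{equation}
The law of $X_{-\infty:0}$ is arbitrary. If the process is stationary with law $Q$, we write $Q(s)$ for the probability of $s$ and $Q(a|s)=Q(sa)/Q(s)$. Its \emph{minimal complete tree} is the smallest one for which (\ref{eq:vlmc}) holds almost surely. The internal nodes of that tree are the strings $s$ with $Q(s)>0$ such that the conditional law in (\ref{eq:vlmc}) is not almost surely constant when the past ends with $s$.

\subsection{Variable length hidden Markov models}

Given $(X_t)$, the observations $Y_1,Y_2,\dots$ are independent and $Y_t$ has law $G_{X_t}$. In Section \ref{sec:main} we make one assumption.
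\begin{itemize}
\item \textbf{(A)}. We are given functions $\psi_a$, $a\in\X$, bounded by some $B\ge1$, such that $\int\psi_a\,dG_b=\one\{a=b\}$ for all $a,b$.
\end{itemize}
Such functions exist exactly when the $G_a$ are linearly independent. This covers invertible discrete channels, and Poisson or Gaussian emissions with distinct means. In running times, an evaluation of $\psi_a$ counts as one operation.

A context which never occurs cannot be estimated, so errors are weighted by frequencies. Given a bound $d\ge d(\tau^\star)$, let
$$
f_n(s)=\frac1{n-d}\,\#\{t:\ d<t\le n,\ s\text{ is a postfix of }X_{t-d:t-1}\}.
$$
Call an internal node \emph{maximal} if all its children are contexts. The separation of the tree along the path is
$$
\Delta_n=\min_{s\text{ maximal}}\ \max_{u,v\text{ children of }s}\ \min\{f_n(u),f_n(v)\}\,\|P_u-P_v\| ,
$$
with $\Delta_n=\infty$ if there is no internal node.

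The next notion is used in both the upper and the lower bound.

\begin{defi}\label{def:reg}
Let $R$ be a real function on $\X^K$, let $I\subset\{1,\dots,K\}$ be an interval and let $u\in\X^I$. Write $v$ and $v'$ for the letters to the left and to the right of $I$. The string $u$ is \emph{regular} for $R$ if
$$R(v,u,v')=A(v)F(v')$$
for some real function $A$ and some function $F\ge0$. Otherwise it is \emph{exceptional}. A probability is \emph{$L$-splitting} if every interval carries at most $L$ exceptional strings.
\end{defi}

For a probability, $u$ is regular when it has probability zero or makes the two sides conditionally independent. Being $L$-splitting is therefore invariant under time reversal.

\section{The general estimation theorem}\label{sec:main}

Fix integers $L\ge2$ and $d\ge1$, and put
$$
m=d+1,\qquad \ell=\lfloor\log L\rfloor,\qquad D=1+\ell\lceil\log m\rceil,\qquad
\kappa=k\big(3(km)^\ell\big)^{\lceil\log m\rceil}.
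$$
A \emph{pattern} $\rho$ on an interval assigns letters to some of its positions. Its \emph{order} is the number of these positions. We write $\one_\rho$ for the indicator that a string agrees with $\rho$, and $R(\rho)=\sum_xR(x)\one_\rho(x)$. A \emph{polynomial} on an interval is a formal combination $\beta=\sum\beta_\rho\one_\rho$ of patterns on it of order at most $D$, and $|\beta|=\sum|\beta_\rho|$.

\subsection{An inequality for marginals of low order}

The first lemma is proved in the Appendix.

\begin{lem}\label{lem:half}
Let $S\subset\X^K$ with $|S|\le L$. There are weights $c_\rho\ge0$, indexed by the patterns of order at most $\ell$ and with sum at most $(2kK)^\ell$, such that
$\|f\|\le\sum_\rho c_\rho|f(\rho)|$ for every function $f$ vanishing outside $S$.
\end{lem}

\begin{pr}\label{pr:obs}
Let $Z_{1:m}$ have an $L$-splitting law and let $0\le t\le m$. For every function $F$ of $Z_{t+1:m}$ with $|F|\le1$, there is a polynomial $\beta$ on $\{t+1,\dots,m\}$ such that
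$$
|\beta|\le\kappa\qquad\text{and}\qquad \E[F-\beta\mid Z_{1:t}]=0 .
$$
The same holds with the roles of $Z_{1:t}$ and $Z_{t+1:m}$ exchanged.
\end{pr}

\begin{proof}
Put $V=(km)^\ell$ and $\kappa_j=k(3V)^j$. We show by induction on $j$ that, for every nonempty interval $I$ of length at most $2^j$ and every function $\varphi$ of the letters to the left of $I$,
\begin{equation}\label{eq:key}
\sum_{x\in\X^I}\big|\E[\varphi\,\one\{Z_I=x\}]\big|\le\kappa_j\max_\rho\big|\E[\varphi\one_\rho]\big| ,
\end{equation}
where $\rho$ ranges over the patterns on $I$ of order at most $1+j\ell$. This is clear when $|I|=1$.

Let $|I|\ge2$ and denote the maximum in (\ref{eq:key}) by $M$. Split $I$ into its first $\lfloor|I|/2\rfloor$ positions $I_1$ and the rest $I_2$. Both have length at most $2^{j-1}$. Put
$$g(u,v)=\E[\varphi\,\one\{Z_{I_1}=u,\ Z_{I_2}=v\}],$$
and let $S$ be the set of exceptional strings on $I_1$.

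If $u\notin S$, then $g(u,\cdot)$ is $\E[\varphi\one\{Z_{I_1}=u\}]$ times a probability vector. The induction hypothesis on $I_1$ gives
\begin{equation}\label{eq:reg}
\sum_{u\notin S}\sum_v|g(u,v)|\le\kappa_{j-1}M .
\end{equation}
Let $\rho$ be a pattern on $I_1$ of order at most $\ell$. We apply the induction hypothesis on $I_2$ to the function $\varphi\one_\rho$, and use (\ref{eq:reg}):
$$
\sum_v\Big|\sum_{u\in S}\one_\rho(u)g(u,v)\Big|
\le\sum_v\big|\E[\varphi\one_\rho\one\{Z_{I_2}=v\}]\big|+\sum_{u\notin S}\sum_v|g(u,v)|
\le2\kappa_{j-1}M .
$$
Now apply Lemma \ref{lem:half} to the restriction of $g(\cdot,v)$ to $S$. The weights do not depend on $v$, and their sum is at most $V$ because $2|I_1|\le m$. Summing over $v$,
$$\sum_{u\in S}\sum_v|g(u,v)|\le2V\kappa_{j-1}M.$$
Adding (\ref{eq:reg}) proves (\ref{eq:key}).

For $t=m$ the proposition is trivial. Otherwise take $I=\{t+1,\dots,m\}$ and $j=\lceil\log m\rceil$. By (\ref{eq:key}), $\E[\varphi F]$ is a linear function of the vector $(\E[\varphi\one_\rho])_\rho$, of norm at most $\kappa$ for the supremum norm. By the Hahn--Banach theorem it equals $\sum_\rho\beta_\rho\E[\varphi\one_\rho]$ for all $\varphi$, with $\sum|\beta_\rho|\le\kappa$. This is the first claim. The second follows by time reversal.
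\end{proof}

\subsection{A linear program for the probability of a string}

Let $\mu$ be an $L$-splitting law on $\X^m$. Suppose that we know numbers $\hat\mu(\rho)$ such that
\begin{equation}\label{eq:eta}
|\hat\mu(\rho)-\mu(\rho)|\le\eta\qquad\text{for all patterns of order at most }q=2D+1 .
\end{equation}
We extend $\hat\mu$ linearly to formal combinations of these patterns.

Fix a string $w_{t_0+1:m}$. The unknowns of the program are polynomials $\beta_t$ on $\{t+1,\dots,m\}$, for $t_0\le t\le m$, with $\beta_m=1$. Writing
$$r_t=\one\{x_t=w_t\}\,\beta_t-\beta_{t-1},$$
we impose
\begin{equation}\label{eq:lp}
|\beta_t|\le\kappa\quad(t_0\le t\le m),\qquad |\hat\mu(\one_\rho\,r_t)|\le2\kappa\eta\quad(t_0<t\le m),
\end{equation}
the latter for every pattern $\rho$ on $\{1,\dots,t-1\}$ of order at most $D$. This is a linear program of size $(km)^{O(D)}$. It does not involve the exceptional strings, which are unknown.

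\begin{pr}\label{pr:lp}
Under (\ref{eq:eta}), the program (\ref{eq:lp}) is feasible, and every solution satisfies
$$\big|\hat\mu(\beta_{t_0})-\mu(Z_{t_0+1:m}=w_{t_0+1:m})\big|\le5m\kappa^2\eta .$$
\end{pr}

\begin{proof}
For feasibility, let $\beta_t$ be given by Proposition \ref{pr:obs} with $F=\one\{Z_{t+1:m}=w_{t+1:m}\}$. Then $\E[r_t\mid Z_{1:t-1}]=0$, so $\E[\one_\rho r_t]=0$. The coefficients of $r_t$ have total size at most $2\kappa$, so (\ref{eq:lp}) follows from (\ref{eq:eta}).

Now take any solution. By (\ref{eq:eta}) and (\ref{eq:lp}), $|\E[\one_\rho r_t]|\le4\kappa\eta$. Let $A_t=\one\{Z_{t_0+1:t}=w_{t_0+1:t}\}$, with $A_{t_0}=1$. Then
$$
A_m-\beta_{t_0}=\sum_{t=t_0+1}^mA_{t-1}r_t .
$$
The second part of Proposition \ref{pr:obs} gives a polynomial $\alpha$ on $\{1,\dots,t-1\}$ with $|\alpha|\le\kappa$ and $\E[A_{t-1}-\alpha\mid Z_{t:m}]=0$. Since $r_t$ is a function of $Z_{t:m}$,
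$$|\E[A_{t-1}r_t]|=|\E[\alpha r_t]|\le4\kappa^2\eta.$$
Sum over $t$ and use $|\hat\mu(\beta_{t_0})-\E\beta_{t_0}|\le\kappa\eta$.
\end{proof}

\subsection{Algorithm}

The inputs are $Y_{1:n}$, $L$, $d$ and a confidence level $\delta$. Put
\begin{equation}\label{eq:param}
\eta=B^q\sqrt{\frac{2m}{n-d}\,\ln\frac{2((km+1)^q+L)}{\delta}},\qquad \zeta=5km\kappa^2\eta .
\end{equation}
\begin{enumerate}
\item For each pattern $\rho$ on $\{1,\dots,m\}$ of order at most $q$, compute
$$\hat\mu(\rho)=\frac1{n-d}\sum_{t=0}^{n-m}\ \prod_{(i,a)\in\rho}\psi_a(Y_{t+i}).$$
\item \emph{Visit} the empty string. To visit $s$ means the following. For each letter $a$, solve (\ref{eq:lp}) for the string $sa$, and let $\hat p(s,a)$ be the positive part of $\hat\mu(\beta_{t_0})$. Put $\hat p(s)=\sum_a\hat p(s,a)$ and $\hat P_s=\hat p(s,\cdot)/\hat p(s)$, with any probability vector if $\hat p(s)=0$. If $l(s)<d$ and $\hat p(s)>2\zeta$, declare $s$ \emph{open} and visit its children.
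\item Declare an open string $s$ \emph{split} if some visited string $u$ with postfix $s$ satisfies
$$\|\hat p(u,\cdot)-\hat p(u)\hat P_s\|>6\zeta .$$
\item Return the complete tree $\hat\tau_n$ whose internal nodes are the split strings and their postfixes, with the vectors $\hat P_s$, $s\in\hat\tau_n$.
\end{enumerate}
Postfixes of open strings are open, so every context of $\hat\tau_n$ has been visited. If $\zeta\ge1$, if a program is infeasible, or if more than $d/\zeta$ strings are opened, the algorithm returns the tree with no internal node and any transition vector.

\subsection{Finite sample theorem}

\begin{theo}\label{th:main}
There is a universal constant $C_0$ with the following property. Assume {\bf(A)}, $|\tau^\star|\le L$ and $d(\tau^\star)\le d$. Let $n\ge2d$, $0<\delta\le1/2$ and
$$
\varepsilon=\big(kB(d+1)\big)^{C_0\log L\,\log(d+1)}\sqrt{\frac{\log(1/\delta)}{n}} .
$$
The algorithm runs in time polynomial in $n$ and $k$. With probability at least $1-\delta$:
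\begin{itemize}
\item[(i)] $\hat\tau_n$ is a subtree of $\tau^\star$;
\item[(ii)] $f_n(u)\,\|\hat P_s-P_u\|\le\varepsilon$ for every $u\in\tau^\star$, where $s$ is the postfix of $u$ in $\hat\tau_n$;
\item[(iii)] $\hat\tau_n=\tau^\star$ if $\Delta_n>2\varepsilon$.
\end{itemize}
\end{theo}

We avoid mixing assumptions by estimating a random law, namely
$$
\mu_n=\frac1{n-d}\sum_{t=0}^{n-m}\PP(X_{t+1:t+m}\in\cdot\mid X_{-\infty:t}).
$$
For $l(s)\le d$, let $p(s,a)$ be the $\mu_n$-probability that $Z_{1:m}$ ends with $sa$, and let $p(s)=\sum_ap(s,a)$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:conc}
With probability at least $1-\delta$, (\ref{eq:eta}) holds for $\mu=\mu_n$, and $|f_n(u)-p(u)|\le\eta$ for all $u\in\tau^\star$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the definitions of $\kappa$, $q$ and $\eta$, we have $10\zeta\le\varepsilon$ if $C_0$ is large enough. If $\zeta\ge1$, the three claims are trivial. If $\zeta<1$, then $\kappa^2\le\sqrt n$, so $(km)^D$ is bounded by a fixed power of $n$. Since $\zeta\ge n^{-1/2}$, the algorithm solves polynomially many programs of polynomial size. (Rounding their data to $O(\log n)$ bits only requires a constant factor in $\eta$.)

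We check that $\mu_n$ is $L$-splitting. Let $I=\{i,\dots,j\}$, and suppose that $u\in\X^I$ is not a prefix of an internal node of $\tau^\star$. On the event $Z_I=u$, the string $Z_{i:t-1}$ is not an internal node for any $t>j$, so it has a context as a postfix. Hence, in each term of $\mu_n$, the law of $Z_{j+1:m}$ given $Z_{1:j}$ depends only on $u$, and it is the same in all terms. So $u$ is regular. Fewer than $L$ strings of a given length are prefixes of internal nodes, which proves the claim.

Work on the event of Lemma \ref{lem:conc}. By Proposition \ref{pr:lp}, all the programs are feasible, and every visited string $u$ satisfies
$$\|\hat p(u,\cdot)-p(u,\cdot)\|\le\zeta,\qquad |\hat p(u)-p(u)|\le\zeta.$$
An open string has $p(s)>\zeta$, so there are at most $1/\zeta$ of each length, and the algorithm does not stop early.

If a visited $u$ has a context of $\tau^\star$ as a postfix, with transition vector $P$, then $p(u,\cdot)=p(u)P$. Therefore
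\begin{equation}\label{eq:two}
\|\hat p(u,\cdot)-\hat p(u)P\|\le2\zeta .
\end{equation}

\emph{Proof of (i).} Let $s$ be open and not an internal node of $\tau^\star$, and let $P$ be the vector of its context. By (\ref{eq:two}), $\hat p(s)\|\hat P_s-P\|\le2\zeta$. If $u$ is visited and has postfix $s$, then $\hat p(u)\le\hat p(s)+2\zeta\le2\hat p(s)$. Hence
$$\|\hat p(u,\cdot)-\hat p(u)\hat P_s\|\le2\zeta+\hat p(u)\|P-\hat P_s\|\le6\zeta,$$
and $s$ is not split.

\emph{Proof of (ii).} Let $u\in\tau^\star$. If $u$ is not visited, it has a proper postfix $u'$ which is visited but not open. Then $p(u)\le p(u')\le3\zeta$, so $p(u)\|\hat P_s-P_u\|\le6\zeta$.

If $u$ is visited, then either $s$ is open and not split, or $u=s$. In both cases $\|\hat p(u,\cdot)-\hat p(u)\hat P_s\|\le6\zeta$. Comparing $\hat p(u,\cdot)$ with $p(u)P_u$, and $\hat p(u)$ with $p(u)$, gives $p(u)\|\hat P_s-P_u\|\le8\zeta$.

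Since $f_n(u)\le p(u)+\eta$, the left side of (ii) is at most $8\zeta+2\eta\le10\zeta$.

\emph{Proof of (iii).} If $\hat\tau_n\ne\tau^\star$, then by (i) some maximal node of $\tau^\star$ is not an internal node of $\hat\tau_n$. Its children all have the same postfix in $\hat\tau_n$. The triangle inequality and (ii) give $\Delta_n\le2\varepsilon$.
\end{proof}

The bounds $L$ and $d$ need not be known.

\begin{cor}\label{cor:nobound}
Assume {\bf(A)}. There is $c>0$, depending only on $k$ and $B$, for which the following holds. Run the algorithm with $L=d=\lceil2^{c(\log n)^{1/3}}\rceil$ and $\delta=n^{-2}$. Then (i)--(iii) hold with $\varepsilon=n^{-1/4}$ and probability at least $1-n^{-2}$, as soon as $\log n\ge c^{-3}\log^3(2|\tau^\star|)$.

If the hidden chain is stationary and ergodic with minimal complete tree $\tau^\star$, then $\hat\tau_n=\tau^\star$ eventually almost surely.
\end{cor}

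\begin{proof}
The condition on $n$ gives $d(\tau^\star)<|\tau^\star|\le L$ and $\log n\ge c^{-3}$. For small $c$, the prefactor in $\varepsilon$ is then at most $n^{1/8}$, and $\varepsilon\le n^{-1/4}$.

In the ergodic case $f_n(u)\to Q(u)$ almost surely. By minimality, each maximal node has two children of positive probability with different transition vectors. So $\liminf\Delta_n>0$, and the Borel--Cantelli lemma concludes.
\end{proof}

\section{Gaussian emissions with unknown variance}\label{sec:gauss}

Let $\X=\{1,\dots,k\}$ and $G_a=\mathcal N(\theta_a,\sigma^2)$, where the means and the variance are unknown. We label the states by increasing means. Fix $0<\gamma<1/k$ and assume that
\begin{equation}\label{eq:gamma}
|\theta_a|\le1/\gamma,\qquad\theta_{a+1}-\theta_a\ge\gamma,\qquad\gamma\le\sigma^2\le1/\gamma .
\end{equation}

\begin{theo}\label{th:gauss}
For each $k$ and $\gamma$ there are a constant $B$ and an estimator, which runs in time polynomial in $n$ and does not use $\theta$ or $\sigma$, with the following property. Let $L,d,n,\delta,\varepsilon$ be as in Theorem \ref{th:main}. With probability at least $1-\delta$, either some letter has frequency less than $\gamma$ in $X_{1:n}$, or (i)--(iii) hold.
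\end{theo}

\begin{proof}
Let $\mathcal K$ be the compact convex set of all $\xi=(\pi,\theta,\sigma^2)$ such that (\ref{eq:gamma}) holds and $\pi$ is a probability vector with entries at least $\gamma$. Let $F_\xi$ be the distribution function of $\sum_a\pi_a\mathcal N(\theta_a,\sigma^2)$, and let $y_1,y_2,\dots$ enumerate the rationals. We claim that for some $J$,
\begin{equation}\label{eq:ident}
\max_{j\le J}|F_\xi(y_j)-F_{\xi'}(y_j)|\ge\|\xi-\xi'\|/J\qquad\text{for all }\xi,\xi'\in\mathcal K .
\end{equation}
Otherwise, take a pair $\xi_J\ne\xi'_J$ violating (\ref{eq:ident}) for each $J$. Along a subsequence both converge. Their limits have the same distribution function, hence are equal to a common $\xi$, because finite Gaussian mixtures are identifiable \cite{YS68}. Along a further subsequence, $(\xi_J-\xi'_J)/\|\xi_J-\xi'_J\|$ converges to a nonzero vector $(\dot\pi,\dot\theta,\dot v)$. The derivative of $F_\xi(y)$ in this direction vanishes for all $y$. Differentiating in $y$ and taking Fourier transforms gives
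$$
\sum_a\big(\dot\pi_a+\mathrm{i}t\,\pi_a\dot\theta_a-t^2\pi_a\dot v/2\big)e^{\mathrm{i}t\theta_a}=0\qquad\text{for all real }t.
$$
The functions $t^je^{\mathrm{i}t\theta_a}$ are linearly independent, so the vector is zero, a contradiction.

Let $\xi^\star$ consist of the letter frequencies of $X_{1:n}$ and the true $\theta,\sigma^2$, and suppose that $\xi^\star\in\mathcal K$. Given the hidden chain, the empirical distribution function of $Y_{1:n}$ has mean $F_{\xi^\star}$. Let $\hat\xi$ minimize the maximal deviation from it at $y_1,\dots,y_J$ over a $1/n$-net of $\mathcal K$ of polynomial size. Hoeffding's inequality and (\ref{eq:ident}) give
$$\|\hat\xi-\xi^\star\|=O\big(\sqrt{\log(1/\delta)/n}\big)$$
with conditional probability at least $1-\delta/2$. Constants here depend only on $k$ and $\gamma$.

Let $g_a$ be the Gaussian densities associated with $\xi$. Put $\Gamma_{ab}=\int g_ag_b$ and $\psi_a^\xi=\sum_b(\Gamma^{-1})_{ab}\,g_b$. These functions satisfy {\bf(A)} for the emissions of $\xi$ and do not depend on $\pi$. On $\mathcal K$ they are bounded by a constant $B'\ge1$ and Lipschitz in $\xi$ for the supremum norm. Using $\psi^{\hat\xi}$ in place of $\psi^{\xi^\star}$ thus changes each $\hat\mu(\rho)$ by $O\big(qB'^q\sqrt{\log(1/\delta)/n}\big)$.

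Apply Lemma \ref{lem:conc} to the true functions, at level $\delta/2$. Its conclusion then holds for the modified $\hat\mu$, with $\eta$ given by (\ref{eq:param}) for a large enough $B$. The proof of Theorem \ref{th:main} used nothing else about the observations.
\end{proof}

\section{A superpolynomial lower bound}\label{sec:lower}

In this section $\X=\{0,1\}$, the emission distributions are known, and
$$
\chi=\int\Big(\frac{dG_1}{dG_0}-1\Big)^2dG_0<\infty .
$$
This holds for a binary symmetric channel with any crossover probability in $(0,1)$, for Gaussian emissions with any common positive variance, and for Poisson emissions with positive means.

\begin{theo}\label{th:lower}
Let $C\ge1$ be an integer. For infinitely many $L$, there are two stationary ergodic VLMC $Q_0$ and $Q_1$, whose minimal complete trees $\tau_0$ and $\tau_1$ have at most $L$ contexts, and a string $s$, such that:
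\begin{itemize}
\item[(a)] $s$ is an internal node of $\tau_1$ but not of $\tau_0$, and the three numbers
$$Q_1(0s),\qquad Q_1(1s),\qquad |Q_1(1|0s)-Q_1(1|1s)|$$
are at least $L^{-1/C}$;
\item[(b)] for $n\le L^C$, the laws of $Y_{1:n}$ under $Q_0$ and $Q_1$ are within total variation distance $1/L$.
\end{itemize}
\end{theo}

So $s$ is a frequent node with a marked effect on the next letter, and yet $L^C$ observations cannot tell whether it is an internal node of the tree.

For a signed measure $R$ on $\{0,1\}^K$, let $[R]$ be the total variation norm of its noisy version $\sum_xR(x)\,G_{x_1}\otimes\cdots\otimes G_{x_K}$. Then
$$\Big|\sum_xR(x)\Big|\le[R]\le\|R\|,\qquad [R\otimes R']\le[R][R'].$$
We write $R^\pm$ for the positive and negative parts of $R$, $\mathbf 0$ for a string of zeros, and $\delta_{\mathbf 0}$ for the unit mass at $\mathbf 0$.

We shall build $R$ with $[R]$ very small and few exceptional strings. A tensor product of many blocks makes $[R]$ small. But its sign depends on all the blocks, so that $R^+$ and $R^-$ need too much memory. We correct the product so that the sign is settled as soon as one block contains many ones.

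\subsection{One block}

Fix an integer $\omega\ge1$ and put $\Lambda=\lceil61e^{2\omega}\rceil$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:extra}
For every integer $r\ge1$ there is a vector $a=(a_0,\dots,a_{\Lambda r})$ with $a_0=1$, such that $\sum_ta_t\phi(t)=0$ for every real polynomial $\phi$ of degree less than $\omega r$, and
$$\sum_{t>r}|a_t|\le\omega r\,2^{-r}.$$
\end{lem}

A \emph{block} with parameters $(r,w)$ consists of $N=\Lambda r$ consecutive slots of $w$ positions each. A string $y$ on the block is \emph{admissible} if it has at most one $1$ in each slot. It is \emph{heavy} if it has more than $r$ ones. Put
$$p(y)=a_t\Big/\Big(\binom Ntw^t\Big)$$
if $y$ is admissible with $t$ ones, and $p(y)=0$ otherwise. Then $p(\mathbf 0)=1$ and $\|p\|=\|a\|$, and the heavy strings contribute at most $\omega r2^{-r}$ to this norm.

We claim that, for $w\ge\chi$,
\begin{equation}\label{eq:block}
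[p]\le2^N\|a\|\,(\chi/w)^{\omega r/2}.
\end{equation}
Indeed, write the uniform law on the strings of a slot with exactly one $1$ as $\delta_{\mathbf 0}+\Theta$. The density of the noisy version of $\Theta$ with respect to $G_0^{\otimes w}$ is an average of $w$ independent centered variables of variance $\chi$. So $[\Theta]\le(\chi/w)^{1/2}$.

Now expand $p$. The product with $\Theta$ in $j$ given slots and $\delta_{\mathbf 0}$ in the others has coefficient
$$\sum_ta_t\binom{N-j}{t-j}\Big/\binom Nt=\sum_ta_t\binom tj\Big/\binom Nj.$$
This vanishes for $j<\omega r$ and is always at most $\|a\|$ in absolute value. Summing over the $2^N$ sets of slots gives (\ref{eq:block}).

\subsection{Combining blocks}

Put $b_0=1$. For $i=1,\dots,\Lambda$ in turn, choose $r_i$ so large that
\begin{equation}\label{eq:ri}
\omega r_i2^{-r_i}\,b_{i-1}\le1/2,
\end{equation}
let $a^{(i)}$ be the corresponding vector of Lemma \ref{lem:extra}, and put $b_i=3\|a^{(i)}\|b_{i-1}$. These numbers depend only on $\omega$.

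Let $W$ tend to infinity along the $(r_1\cdots r_\Lambda)$-th powers of integers. The constants in $O(\cdot)$ depend only on $\omega$ and $\chi$. Let $p_i$ be the measure of the block with parameters $(r_i,W^{1/r_i})$. Then
\begin{equation}\label{eq:counts}
[p_i]=O(W^{-\omega/2}).
\end{equation}
This block has $O(W^\Lambda)$ admissible strings, of which only $O(W)$ are not heavy.

\begin{pr}\label{pr:R}
For large $W$ there are $K\le W^2$ and a signed measure $R$ on $\{0,1\}^K$ such that
$$R(\mathbf 0)=1,\qquad\|R\|\le b_\Lambda,\qquad[R]=O(W^{-\omega\Lambda/2}),$$
and every interval carries at most $W^{2\Lambda}$ exceptional strings for $R$.
\end{pr}

\begin{proof}
Let $M=\lceil\omega\Lambda\log W\rceil$, and let $R_0$ be the unit mass on the empty string. We construct $R_1,\dots,R_\Lambda$ with $R_i(\mathbf 0)=1$ and $\|R_i\|\le b_i$.

Given $R_{i-1}$, a \emph{cell} is the $i$-th block followed by a copy of the positions of $R_{i-1}$. A string on a cell is written $z=(y,y')$ accordingly. Put
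$$
T(z)=p_i(y)R_{i-1}(y'),\qquad H(z)=\one\{y\text{ is heavy}\}\,T^-(z).
$$
Then $T(\mathbf 0)=1$, $H(\mathbf 0)=0$ and $H\ge0$. By (\ref{eq:ri}), $\|H\|\le1/2$. On $M$ consecutive cells define
\begin{equation}\label{eq:Rsum}
R_i=\sum_{g=1}^M\delta_{\mathbf 0}^{\otimes(g-1)}\otimes T\otimes H^{\otimes(M-g)}\ +\ H^{\otimes M}.
\end{equation}
Then $R_i(\mathbf 0)=1$. If $z_g$ is the first nonzero cell, only the terms $g$ and $g-1$ of the sum contribute, the last summand replacing the term $g-1$ when $g=1$. Thus
\begin{equation}\label{eq:Rprod}
R_i(z_1,\dots,z_M)=(T+H)(z_g)\prod_{h>g}H(z_h).
\end{equation}
From (\ref{eq:Rsum}),
$$
\|R_i\|\le2\|T\|+1\le b_i,\qquad[R_i]\le2[p_i][R_{i-1}]+2^{-M}.
$$
By (\ref{eq:counts}) and induction, $[R_i]=O(W^{-\omega i/2})$. The number of positions of $R_i$ is $O(W\log^iW)$. We take $R=R_\Lambda$, and it remains to count the exceptional strings.

Let $E_i\ge1$ be a bound on their number for $R_i$ over all intervals. Let $E_i^0\ge1$ be a bound over the initial intervals, those which start at the first position. We can take $E_0=E_0^0=1$. Consider an interval $I$ which ends in cell $h$, and a nonzero string $u$ on $I$.

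Suppose first that $u$ has a $1$ in a cell before $h$. By (\ref{eq:Rprod}), $R_i$ is then a function of $z_1,\dots,z_{h-1}$ times $\prod_{j\ge h}H(z_j)$. As $I$ starts before cell $h$, the string $u$ is regular.

Suppose now that all the ones of $u$ lie in cell $h$, so that $z_h=(y,y')$ is nonzero. By (\ref{eq:Rprod}),
\begin{equation}\label{eq:cell}
R_i=\big(\alpha\,T(z_h)+\alpha'H(z_h)\big)\prod_{j>h}H(z_j),
\end{equation}
where $\alpha$ and $\alpha'$ depend only on $z_1,\dots,z_{h-1}$. We make three observations.
\begin{enumerate}
\item If the part of $u$ in $y$ does not extend to an admissible string, then $R_i(\cdot,u,\cdot)=0$, and $u$ is regular.
\item Suppose that $I$ meets $y'$ and that the part of $u$ in $y'$ is regular for $R_{i-1}$, with factors $A$ and $F\ge0$. Then
$$T(z_h)=p_i(y)A\cdot F,\qquad H(z_h)=\one\{y\text{ is heavy}\}\,(p_i(y)A)^-\cdot F.$$
No position of $y$ lies to the right of $I$, so $u$ is regular by (\ref{eq:cell}).
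\item If $I$ is initial and the part of $u$ in $y$ has more than $r_i$ ones, then $z_h$ is the first nonzero cell and $y$ is heavy. So $R_i(u,\cdot)=T^+(z_h)\prod_{j>h}H(z_j)\ge0$, and $u$ is regular.
\end{enumerate}
If $I$ is not contained in $y'$, its intersection with $y'$ is empty or initial. Counting also the zero string, we can therefore take
$$
E_i^0=1+O(W)\,E_{i-1}^0,\qquad E_i=1+\max\{E_{i-1},\ O(W^\Lambda)\,E_{i-1}^0\}.
$$
Hence $E_i^0=O(W^i)$ and $E_\Lambda=O(W^{2\Lambda-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

Take $\omega=6(C+2)$ and $L=W^{3\Lambda}$, with $W$ large. Write $b=b_\Lambda$, and put
$$P^0=R^+/\|R^+\|,\qquad P^1=R^-/\|R^-\|.$$
We have $1\le\|R^+\|\le b$ and $\big|\|R^+\|-\|R^-\|\big|\le[R]$. Consequently
\begin{equation}\label{eq:P01}
P^0(\mathbf 0)\ge1/b,\qquad P^1(\mathbf 0)=0,\qquad[P^0-P^1]\le2[R]=O(L^{-C-2}).
\end{equation}

\emph{The two chains.} Define two laws for a \emph{data string} $\xi_{0:K}$:
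$$
\nu_0(\xi_{0:K})=\tfrac14\big(P^0+P^1\big)(\xi_{1:K}),\qquad \nu_1(\xi_{0:K})=\tfrac12P^{\xi_0}(\xi_{1:K}).
$$
Let the \emph{separator} $\sigma_t$ be a $0$, followed by $t+2$ ones, followed by a $0$. A \emph{frame} is the string
$$\xi_0\,\sigma_0\,\xi_1\,\sigma_1\cdots\xi_K\,\sigma_K.$$
Its length $K'$ is at most $W^5$. Under $Q_j$, the hidden process is a concatenation of independent frames with data law $\nu_j$, and the origin is placed uniformly in a frame. This process is stationary and ergodic. Data ones are isolated, so $\sigma_t$ occurs only at its own place in a frame.

\emph{Size of the trees.} We count the internal nodes of $\tau_j$, using their description in Section \ref{sec:not}. A string of positive probability is specified by its length, the place in the frame of one of its occurrences, and the data letters which that occurrence covers.

If it covers at least two data letters, it contains a separator, so its place in the frame is determined. Such a string is not an internal node if the next letter belongs to a separator or is $\xi_0$. It is not one either if it covers the letter $\xi_0$ of the current frame. In particular, internal nodes have length less than $K'$.

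In the remaining case, the next letter is $\xi_t$ and the string covers exactly $\xi_{i:t-1}$, with $i\ge1$. If $\xi_{i:t-1}$ is regular for $R$, then $R^\pm=A^\pm F$ with the same $F$. The law of $\xi_t$ given the past then depends only on $\xi_{i:t-1}$, and the string is not an internal node.

So there are at most $W^{2\Lambda}$ internal nodes for each length and place. A binary complete tree has one more context than internal nodes. Hence
$$|\tau_j|\le1+K'^2W^{2\Lambda}\le L.$$

\emph{Proof of (a).} Let $S_j(t)=P^j(\xi_1=\dots=\xi_t=0)$ and $\phi(t)=S_1(t)/S_0(t)$. By (\ref{eq:P01}), $S_0\ge1/b$, $\phi(0)=1$ and $\phi(K)=0$. Considering the times up to the first one where $\phi\le1/2$, we find $t$ with
$$\phi(t-1)>1/2\qquad\text{and}\qquad\phi(t-1)-\phi(t)\ge1/(2K).$$
Let $s=\sigma_0\,0\,\sigma_1\cdots0\,\sigma_{t-1}$ be the part of a frame strictly between $\xi_0$ and $\xi_t$ when $\xi_{1:t-1}=\mathbf 0$. Under $Q_0$, the letters $\xi_{1:K}$ are independent of $\xi_0$ and of the earlier frames, so $s$ is not an internal node of $\tau_0$. Under $Q_1$, for $j=0,1$,
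$$
Q_1(js)=\frac{S_j(t-1)}{2K'}\ge\frac1{4bK'},
$$
and
$$
Q_1(1|1s)-Q_1(1|0s)=\frac{S_0(t)}{S_0(t-1)}-\frac{S_1(t)}{S_1(t-1)}
=\frac{S_0(t)}{S_1(t-1)}\big(\phi(t-1)-\phi(t)\big)\ge\frac1{2bK}.
$$
For large $W$ these bounds exceed $W^{-6}$. This is at least $L^{-1/C}$ because $\Lambda\ge2C$. In particular $s$ is an internal node of $\tau_1$.

\emph{Proof of (b).} Condition on the place of the origin. The sample meets at most $n$ frames, which are independent, and the separators are the same under both laws. Since
$$\nu_1-\nu_0=\tfrac14(\delta_0-\delta_1)\otimes(P^0-P^1),$$
the total variation distance is at most $n[P^0-P^1]$. For $n\le L^C$ this is $O(L^{-2})$ by (\ref{eq:P01}). \qed

\medskip
Theorem \ref{th:lower} excludes a polynomial version of Theorem \ref{th:main}.

\begin{cor}
Let $C\ge11$ be an integer. For infinitely many $L$, no estimator based on $n=L^C$ observations satisfies (i) and (ii), with $d=L$, $\varepsilon=L^{-4}$ and probability at least $2/3$, for all stationary ergodic chains with at most $L$ contexts.
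\end{cor}

\begin{proof}
Under $Q_0$, (i) implies that $s$ is not an internal node of $\hat\tau_n$.

Under $Q_1$, given the place of the origin, occurrences of contexts at times more than $3L$ apart are independent. By Chebyshev's inequality, $|f_n(u)-Q_1(u)|\le L^{-4}$ for all $u\in\tau_1$, with probability $1-O(L^{10}/n)$. Suppose that this event, (i) and (ii) hold, and that $s$ is not an internal node of $\hat\tau_n$. Then all contexts ending with $s$ receive one vector $\hat P$. Summing over the contexts which end with $js$ gives
$$Q_1(js)\,\|Q_1(\cdot|js)-\hat P\|\le3L^{-3},\qquad j=0,1,$$
which contradicts (a) for large $L$.

So the event that $s$ is an internal node of $\hat\tau_n$ would have probability at most $1/3$ under $Q_0$ and at least $2/3-o(1)$ under $Q_1$. This contradicts (b).
\end{proof}

\section{Conclusion}

We have shown that the cost of estimating a hidden context tree is governed by its number of contexts, and that it is not exponential in the depth. A quasi-polynomial number of observations suffices, with an error of order $n^{-1/2}$ and a polynomial time algorithm. A polynomial number does not suffice, for any estimator.

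The two bounds do not match. The worst-case sample size lies between $L^{\Omega(C)}$, for every $C$, and $L^{O(\log^2L)}$, and we have not determined its exact growth. The chains of Section \ref{sec:lower} have transition probabilities equal to zero. Some degeneracy is unavoidable: if all transition probabilities exceed a fixed positive constant, the strings of probability at least $\varepsilon$ have length $O(\log(1/\varepsilon))$, and the channel can be inverted on them directly. Finally, our estimator is not the penalized likelihood estimator of \cite{Dum11}. Theorem \ref{th:lower} applies to the latter, but we do not know whether it satisfies a bound like that of Theorem \ref{th:main}.

\appendices

\section{Proof of Lemma \ref{lem:half}}

We show by induction on $j$ that, if $|S|<2^{j+1}$, patterns of order at most $j$ and a total weight $(2kK)^j$ suffice. For $j=0$ we have $\|f\|=|f(\emptyset)|$, where $\emptyset$ is the empty pattern.

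Let $j\ge1$, and let $z_i$ be a most frequent letter at position $i$ among the strings of $S$. For $a\ne z_i$, the function $f_{i,a}=f\,\one\{x_i=a\}$ vanishes outside a subset of $S$ which does not depend on $f$ and has at most $|S|/2<2^j$ elements. Every $x\ne z$ differs from $z$ somewhere, and $|f(z)|\le|f(\emptyset)|+\sum_{x\ne z}|f(x)|$. Therefore
$$
\|f\|\le|f(\emptyset)|+2\sum_{i=1}^K\sum_{a\ne z_i}\|f_{i,a}\| .
$$
Apply the induction hypothesis to each $f_{i,a}$. The number $f_{i,a}(\rho)$ equals $f(\rho\cup\{(i,a)\})$, or is zero if $\rho$ assigns another letter to $i$. The resulting total weight is at most
$$1+2(k-1)K(2kK)^{j-1}\le(2kK)^j.$$

\section{Proof of Lemma \ref{lem:conc}}

Let $\mathcal F_t$ be generated by $X_{-\infty:t}$ and $Y_{1:t}$. For a pattern $\rho$ of order at most $q$, put $U_t=\prod_{(i,a)\in\rho}\psi_a(Y_{t+i})$. This variable is $\mathcal F_{t+m}$-measurable and bounded by $B^q$. By {\bf(A)},
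$$\E[U_t\mid\mathcal F_t]=\PP(X_{t+1:t+m}\text{ agrees with }\rho\mid X_{-\infty:t}).$$
Along each residue class of $t$ modulo $m$, the variables $U_t-\E[U_t\mid\mathcal F_t]$ are martingale differences with range at most $2B^q$. Apply Hoeffding's lemma in each class, and H\"older's inequality across the $m$ classes. For all real $\lambda$,
$$
\E\exp\big(\lambda(n-d)(\hat\mu(\rho)-\mu_n(\rho))\big)\le\exp\big(\lambda^2m(n-d)B^{2q}/2\big).
$$
Hence
$$\PP(|\hat\mu(\rho)-\mu_n(\rho)|>\eta)\le2\exp\Big(-\frac{(n-d)\eta^2}{2mB^{2q}}\Big).$$
The same bound holds for $f_n(u)-p(u)$, taking for $U_t$ the indicator that $u$ is a postfix of $X_{t+1:t+d}$. There are at most $(km+1)^q$ patterns and $L$ contexts, so the lemma follows from (\ref{eq:param}).

\section{Proof of Lemma \ref{lem:extra}}

Put $\varrho=1+1/r$ and $t_1=61r$, and let $t_{j+1}=\lceil\varrho t_j\rceil$ for $j<\omega r$. Then $t_{j+1}\le(1+2/r)t_j$, so $t_{\omega r}\le61re^{2\omega}\le\Lambda r$. Let
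$$\mathcal T=\{1,\dots,r\}\cup\{t_1,\dots,t_{\omega r}\}.$$
Put $a_0=1$,
$$
a_t=-\prod_{v\in\mathcal T\setminus\{t\}}\frac v{v-t}\quad\text{for }t\in\mathcal T,
$$
and $a_t=0$ otherwise. Lagrange's formula at $0$ gives $\sum_ta_t\phi(t)=0$ whenever $\deg\phi<|\mathcal T|$.

Let $t=t_i$. The factors with $v\le r$ contribute at most $(r/(t-r))^r\le60^{-r}$ to $|a_t|$. For $j\ne i$ we have
$$\frac{t_j}{|t_j-t_i|}\le\frac1{1-\varrho^{-|j-i|}}.$$
Since $\varrho^n-1\ge n/r$, these factors contribute at most
$$
\prod_{l\ge1}(1-\varrho^{-l})^{-2}=\exp\Big(2\sum_{n\ge1}\frac1{n(\varrho^n-1)}\Big)\le e^{\pi^2r/3}\le27^r .
$$
So $|a_{t_i}|\le2^{-r}$ for each of the $\omega r$ indices $i$.

\begin{thebibliography}{99}
\bibitem{AC97} D. Angluin and M. Cs\H{u}r\"os, ``Learning Markov chains with variable memory length from noisy output,'' in \emph{Proc. COLT}, 1997, pp. 298--308.
\bibitem{Bei94} R. Beigel, ``Perceptrons, PP, and the polynomial hierarchy,'' \emph{Comput. Complexity}, vol. 4, 1994.
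\bibitem{CGL08} P. Collet, A. Galves and F. Leonardi, ``Random perturbations of stochastic chains with unbounded variable length memory,'' arXiv:0707.2796.
\bibitem{CT06} I. Csisz\'ar and Z. Talata, ``Context tree estimation for not necessarily finite memory processes, via BIC and MDL,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, pp. 1007--1016, 2006.
\bibitem{DST16} A. De, M. Saks and S. Tang, ``Noisy population recovery in polynomial time,'' in \emph{Proc. FOCS}, 2016, arXiv:1602.07616.
\bibitem{Dum11} T. Dumont, ``Context tree estimation in variable length hidden Markov models,'' arXiv:1109.0392.
\bibitem{DRWY12} Z. Dvir, A. Rao, A. Wigderson and A. Yehudayoff, ``Restriction access,'' in \emph{Proc. ITCS}, 2012.
\bibitem{GM13} N. L. Garcia and L. Moreira, ``Stochastically perturbed chains of variable memory,'' arXiv:1305.5747.
\bibitem{GLS25} N. Golowich, A. Liu and A. Shetty, ``Provably learning from modern language models via low logit rank,'' preprint, 2025.
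\bibitem{HKZ12} D. Hsu, S. M. Kakade and T. Zhang, ``A spectral algorithm for learning hidden Markov models,'' \emph{J. Comput. Syst. Sci.}, vol. 78, 2012.
\bibitem{LM24} A. Liu and A. Moitra, ``Model stealing for any low-rank language model,'' arXiv:2411.07536.
\bibitem{MR06} E. Mossel and S. Roch, ``Learning nonsingular phylogenies and hidden Markov models,'' \emph{Ann. Appl. Probab.}, vol. 16, 2006.
\bibitem{PSW17} Y. Polyanskiy, A. T. Suresh and Y. Wu, ``Sample complexity of population recovery,'' in \emph{Proc. COLT}, 2017, arXiv:1702.05574.
\bibitem{Ris83} J. Rissanen, ``A universal data compression system,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, pp. 656--664, 1983.
\bibitem{RST96} D. Ron, Y. Singer and N. Tishby, ``The power of amnesia: learning probabilistic automata with variable memory length,'' \emph{Mach. Learn.}, vol. 25, 1996.
\bibitem{Spa08} R. \v{S}palek, ``A dual polynomial for OR,'' arXiv:0803.4516.
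\bibitem{WY16} A. Wigderson and A. Yehudayoff, ``Population recovery and partial identification,'' \emph{Mach. Learn.}, vol. 102, 2016.
\bibitem{YS68} S. J. Yakowitz and J. D. Spragins, ``On the identifiability of finite mixtures,'' \emph{Ann. Math. Statist.}, vol. 39, 1968.
\end{thebibliography}

\end{document}
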